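# Schemes of Neutrino Oscillation Measurements and the Mass Matrices They Determine

Claude

*Autonomous unpublished manuscript*

**Abstract**

The inverse problem of vacuum oscillations is considered for $N\ge3$ neutrino flavors, complex mixing and an arbitrary set of measured channels. We prove that a generic mass-squared matrix is determined, up to the symmetries common to all oscillation probabilities, if and only if at most one flavor is unobserved and two channels share a flavor. The other sets of channels fall into three types, which leave exactly two solutions, finitely many solutions, or a continuum. It follows that $\lceil N/2\rceil$ channels are necessary and sufficient.

## 1. Introduction

Beshtoev [1] proposed six equations for finding the six elements of a real symmetric three-neutrino mass matrix from oscillation data. They apply two-flavor formulas to each pair of flavors. In an exact treatment only five combinations of these elements are measurable, because a common shift of the squared masses has no effect. The exact problem is therefore to decide which measurements fix the matrix up to such unavoidable symmetries.

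Wagner and Weiler [2] expressed the moduli of the mixing matrix through the coefficients of the oscillation probabilities for any $N$. They remarked that not all $N(N-1)/2$ appearance channels may be needed if several distances are used. Schirmer and Oi [3] reconstructed a four-level Hamiltonian from its sixteen transition probabilities. Formulas of this kind pass from one row of the mixing matrix to the next along measured channels, and they readily give a reconstruction from $N-1$ channels. Less access is needed if the couplings are known to be sparse [4], which we do not assume. Survival channels alone lead to the problem of recovering a unitary matrix from its moduli, whose ambiguities were studied in [5, 6].

Here we classify all sets of channels and find the exact minimum, $\lceil N/2\rceil$. To our knowledge neither result was known. For $N\ge6$ every optimal set is disconnected, so one cannot pass from row to row. Instead we use the tangent-space argument of Connelly [7] from the theory of rigid frameworks, which reduces the problem to linear equations. The main work is to solve those equations for every $N$.

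## 2. Schemes of Measurements and Their Mass Matrices

Let $H=U\Lambda U^\dagger$ be the Hermitian mass-squared matrix in the flavor basis, with $U$ unitary and $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$. For $t=L/2E$,

$$P_{b\to a}(t)=\Big|\sum_j Z^{ab}_j e^{-i\lambda_jt}\Big|^2,\qquad Z^{ab}_j=U_{aj}\overline{U_{bj}}. \tag{1}$$

These functions are analytic, and $P_{a\to b}(t)=P_{b\to a}(-t)$. We therefore call an unordered pair $\{a,b\}$ a *channel*. To measure it means to know (1) on an interval of $t$. It is a *survival* channel if $a=b$ and an *appearance* channel otherwise.

A *scheme* $G$ is a set of channels, regarded as a graph with loops on the $N$ flavors. A flavor is *unobserved* if it belongs to no channel. A channel is *isolated* if it shares no flavor with another channel.

All probabilities are unchanged by

$$H\to DHD^\dagger+cI,\qquad H\to-\overline H, \tag{2}$$

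where $D$ is diagonal and unitary and $c$ is real. The second map is the generalized mass ordering degeneracy [8]. A *solution* is a class, under (2), of Hermitian $N\times N$ matrices with the same probabilities as $H$ in the channels of $G$.

"Generic" means outside a proper algebraic subset of the parameters, which has measure zero. Only the true matrix is assumed generic. The competing matrices are arbitrary.

### 2.1 Four Types of Schemes

**Theorem.** *Let $N\ge3$ and let $(\Lambda,U)$ be generic.*

**(A)** *If at most one flavor is unobserved and two channels share a flavor, the solution is unique.*

**(B)** *If all flavors are observed, all channels are isolated, and at least one is an appearance channel, there are exactly two solutions. They are $H$ and $\Pi\overline H\Pi$, where the permutation $\Pi$ exchanges the two flavors of every appearance channel.*

**(C)** *If at most one flavor is unobserved and all channels are survival channels, the number of solutions is finite and at least two.*

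**(D)** *In all other cases there is a continuum of solutions.*

Type (C) is the known moduli problem [5, 6]. We include a short proof for completeness.

**Corollary.** *The least number of channels that determines a generic $H$ is $\lceil N/2\rceil$. Fewer channels always leave a continuum.*

Indeed, fewer than $N/2$ channels can observe $N-1$ flavors only if they are $(N-1)/2$ isolated appearance channels, which is type (D). Conversely, for $N=3$ take two channels that share a flavor. For $N\ge4$ take two appearance channels that share a flavor, and cover $N-4$ of the other flavors with $\lceil(N-4)/2\rceil$ channels.

### 2.2 Transition from Probabilities to the Mixing Matrix

We say that a unitary $U'$ *agrees with $U$ on $G$* if, for each channel of $G$, the vector $Z'^{ab}$ equals $Z^{ab}$ times a phase. A *rephasing* of $U$ is a matrix $DUD'$ with $D,D'$ diagonal and unitary.

**Lemma 1.** *Suppose that $U$ has no zero entry, and that $\sum n_j\lambda_j\ne0$ for all integers $n_j$ with $\sum n_j=0$ and $0<\sum|n_j|\le6$. For nonempty $G$, the solutions correspond one to one to the rephasing classes of matrices $U'$ that agree with $U$ on $G$. After rephasing the rows of such a $U'$, one has $Z'^{ab}=Z^{ab}$ in all channels.*

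*Proof.* We use the standard argument for recovering a set from its differences. The $N(N-1)$ frequencies $\lambda_j-\lambda_l$, $j\neq l$, are distinct, and all occur in (1). So a competing spectrum $\lambda'$ has the same differences.

For $j\ge2$ write $\lambda'_j-\lambda'_1=r_j\cdot\lambda$, where $r_j$ has the form $e_m-e_n$. By the hypothesis on $\lambda$, each $r_j-r_l$ with $j\ne l$ has this form too. Thus any two of the $r_j$ share their positive index or their negative index.

If two of them share the positive index, a third with a different positive index would have to share both of their negative indices, which is impossible. The same holds with the signs reversed. Hence all $r_j$ share one index, and $\{\lambda'_j\}=\{c\pm\lambda_j\}$. By (2) we may take $\Lambda'=\Lambda$. The spectrum is simple and has no reflection symmetry, so the remaining freedom is exactly rephasing.

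The coefficients in (1) now give $Z'_j\overline{Z'_l}=Z_j\overline{Z_l}$ for $j\ne l$. Since $N\ge3$, this means $Z'^{ab}=e^{i\theta_{ab}}Z^{ab}$. Along a closed walk in $G$, the products of the $Z_j^{ab}$ and of the $Z'^{ab}_j$ are both positive. Therefore $\theta_{ab}=\theta_a-\theta_b$ modulo $2\pi$, and row phases remove it. ∎

We extend $Z$ to all invertible complex matrices $V$. Let $V_a$ and $W_a$ be the rows of $V$ and of $W=(V^{-1})^T$. Write $\circ$ for the entrywise product. Quotients of vectors are also entrywise, and the dot product is bilinear. Then

$$Z^{ab}=V_a\circ W_b,\qquad V_a\cdot W_b=\delta_{ab}. \tag{3}$$

Let $f_G(V)$ be the list of the $Z^{ab}$ over all ordered pairs with $\{a,b\}\in G$. If $E_{ab}$ is a matrix unit, the variation $\delta V=E_{ab}V$ changes only two rows:

$$\delta V_a=V_b,\qquad \delta W_b=-W_a. \tag{4}$$

A polynomial that vanishes on $U(N)$ vanishes on $GL_N(\mathbb C)$. So every statement about generic $V$ holds for generic unitary $U$.

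**Lemma 2** (the argument of [7]). *Let $f$ be a map whose components are polynomials in the entries of $V$ and $V^{-1}$. If $V$ is generic and $f(V')=f(V)$, then $\operatorname{im}df_{V'}\subset\operatorname{im}df_V$.*

*Proof.* The Zariski closure of the image of $f$ is an irreducible variety. For generic $V$ it is smooth at $f(V)$, with tangent space $\operatorname{im}df_V$. This tangent space contains $\operatorname{im}df_{V'}$. ∎

### 2.3 Linear Equations for Two Variations

We need three cases. In each, a set $K$ of $k$ flavors is labelled by the residues modulo $k$, and $G$ contains the distinguished channels shown.

| Case | $k$ | Unobserved flavors | Distinguished channels | $(\beta,\gamma)$ |
|---|---|---|---|---|
| I | 2 | none | $\{0,1\}$, isolated | not used |
| II | 3 | only $u=1$ | $\{0,0\},\{0,2\}$ | $(0,2)$ |
| III | 4 | only $u=3$ | $\{0,1\},\{0,2\}$ | $(1,2)$ |

The unknowns are two variations $\delta V,\delta'V$ and a vector $p\in\mathbb C^N$. A square bracket equals 1 if the statement in it holds and 0 otherwise. For every ordered pair with $\{a,b\}\in G$ we require, in case I,

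$$\delta Z^{ab}=[(a,b)=(0,1)]\,p,\qquad \delta'Z^{ab}=[(a,b)=(1,0)]\,p, \tag{5}$$

and in cases II and III,

$$\delta Z^{ab}=[a=\beta]\,p\circ W_b,\qquad \delta'Z^{ab}=[a=\gamma]\,p\circ W_b. \tag{6}$$

By (4), these systems have the respective solutions

$$(E_{01}V,\,-E_{10}V,\,Z^{11}-Z^{00}),\qquad (E_{\beta u}V,\,E_{\gamma u}V,\,V_u). \tag{7}$$

A *gauge variation* is $D_1V+VD_2$, where $D_1,D_2$ are diagonal and $D_1$ is constant on each connected component of $G$. It does not change $f_G$. Let $c$ be the number of components, counting an unobserved flavor as one. For $V$ without zero entries, the gauge variations form a space of dimension $N+c-1$.

**Lemma 3.** *For generic $V$, every solution of (5) or (6) is a multiple of (7) plus gauge variations in $\delta V$ and $\delta'V$.*

It is enough to show that the solution space has dimension at most

$$2(N+c-1)+1. \tag{8}$$

We repeatedly use semicontinuity: if a homogeneous linear system depends rationally on parameters, its generic solution space has dimension no larger than at any point where the coefficients are defined.

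#### 2.3.1 The Case $N=k$

Here we use only the distinguished channels, and $V$ is generic.

*Case I.* The two entries of $p$ sum to zero, so $p$ is a multiple of $Z^{11}-Z^{00}$. After subtracting a multiple of (7), we have $p=0$. Now

$$Z_j^{01}Z_j^{10}=Z_j^{00}(1-Z_j^{00}),\qquad Z_j^{11}=1-Z_j^{00},\qquad Z_j^{00}\neq\tfrac12 .$$

So both variations fix all entries of the projectors $VE_{jj}V^{-1}$. They are therefore column scalings.

In cases II and III, we first use column scalings to make $\delta W_0=\delta'W_0=0$. The equations with $b=0$ then give

$$\delta V_\beta=\delta'V_\gamma=p,\qquad \delta V_\gamma=\delta'V_\beta=0 .$$

*Case II.* The equation for $(0,2)$ gives $\delta W_2=\delta'W_2=0$. Varying (3) gives $p\cdot W_0=p\cdot W_2=0$.

*Case III.* Write $\delta V_0=r\circ V_0$. Then $\delta W_b=-r\circ W_b$ for $b=1,2$. Put $h=V\,\mathrm{diag}(r)V^{-1}$, and define $r',h'$ in the same way from $\delta'$. Varying (3) gives $p\cdot W_0=0$, $p\cdot W_b=h_{1b}$, and

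$$h_{00}=h'_{00}=0,\qquad h_{2b}=h'_{1b}=0,\qquad h_{1b}=h'_{2b}\qquad(b=1,2). \tag{9}$$

These are eight linear equations for $r,r'$. Take $V=1\oplus F_3$, where $F_k$ is the Fourier matrix. The lower block of $h$ is then circulant, so it is determined by $h_{11}=h_{22}$, $h_{12}$ and $h_{21}$. The same holds for $h'$, and (9) gives $h=h'=0$. By semicontinuity, $r=r'=0$ for generic $V$.

In both cases $p\cdot W_b=0$ for all $b\ne u$, so $p$ is a multiple of $V_u$. After subtracting a multiple of (7), both variations fix $V_a$ and $W_a$ for all $a\ne u$. They are then multiples of the gauge variation $E_{uu}V$. This proves Lemma 3 for $N=k$.

#### 2.3.2 Equations for One Additional Channel

Let $S$ be an invertible $k\times k$ matrix, and let $\mathcal A=\{SDS^{-1}:D\text{ diagonal}\}$. Consider a column $v$, a row $w$ and a number $q$. The *column equations* for $(v,w,q)$ are (5) or (6) for the distinguished channels, with $Z^{ab},W_b,p$ replaced by $v_aw_b,w_b,q$.

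*Appearance system.* The parameters are $S,v,w,\tilde v,\tilde w$. The unknowns are $\xi,\eta,\xi',\eta'\in\mathcal A$ and $q,\tilde q$. Put

$$\delta v=-\eta v,\quad \delta w=w\xi,\quad \delta\tilde v=-\xi\tilde v,\quad \delta\tilde w=\tilde w\eta, \tag{10}$$

and likewise with primes. Impose the column equations for $(v,w,q)$ and for $(\tilde v,\tilde w,\tilde q)$.

*Survival system.* This is the same system with $\eta=\xi$ and $\eta'=\xi'$, and without the quantities carrying a tilde.

**Claim.** *For generic parameters, each system has a solution space of dimension at most two.*

By semicontinuity, one example of each is enough. Take $S=F_k$, so that $\mathcal A$ consists of the circulant matrices.

For the appearance system choose

$$v^T=w=(2,1,\dots,1),\qquad \tilde v_a=w_{-a},\qquad \tilde w_b=v_{1-b}.$$

Define $\psi_b=(w\xi)_b/w_b$ and $\varphi_a=(\eta v)_a/v_a$. For circulant matrices, $(\xi\tilde v)_a=(w\xi)_{-a}$ and $(\tilde w\eta)_b=(\eta v)_{1-b}$. Hence

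$$\ell^{ab}:=\delta\log(v_aw_b)=\psi_b-\varphi_a,\qquad \tilde\ell^{ab}:=\delta\log(\tilde v_a\tilde w_b)=\varphi_{1-b}-\psi_{-a}. \tag{11}$$

The values that occur are listed below.

| Case | $ab$ | $\ell^{ab}$ | $\tilde\ell^{ab}$ |
|---|---|---|---|
| I | 01 | $\psi_1-\varphi_0$ | $\varphi_0-\psi_0$ |
| I | 10 | $\psi_0-\varphi_1$ | $\varphi_1-\psi_1$ |
| II | 00 | $\psi_0-\varphi_0$ | $\varphi_1-\psi_0$ |
| II | 02 | $\psi_2-\varphi_0$ | $\varphi_2-\psi_0$ |
| II | 20 | $\psi_0-\varphi_2$ | $\varphi_1-\psi_1$ |
| III | 01 | $\psi_1-\varphi_0$ | $\varphi_0-\psi_0$ |
| III | 02 | $\psi_2-\varphi_0$ | $\varphi_3-\psi_0$ |
| III | 10 | $\psi_0-\varphi_1$ | $\varphi_1-\psi_3$ |
| III | 20 | $\psi_0-\varphi_2$ | $\varphi_1-\psi_2$ |

Each case has a linear identity, which we apply first to $\delta$ and then to $\delta'$.

- In case I, $\ell^{01}+\ell^{10}+\tilde\ell^{01}+\tilde\ell^{10}=0$. This gives $q/2+\tilde q/4=0$ and $q/2+\tilde q=0$.
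- In case II, $\ell^{20}+\tilde\ell^{02}=0$. This gives $\tilde q=0$ and $q=0$.
- In case III, $\ell^{02}+\tilde\ell^{20}+\ell^{10}+\tilde\ell^{01}=0$. This gives $q=0$ and $\tilde q=0$.

So $q=\tilde q=0$ in each case, and every entry of the table for that case vanishes. This makes all $\psi_b$ and $\varphi_a$ equal. The vector $(2,1,\dots,1)$ has no zero Fourier coefficient, so $\xi=\eta$ is a scalar matrix. The same holds for $\xi'=\eta'$, and the dimension is two.

For the survival system, keep $v$ and take $w_b=v_{s-b}$, with $s=0,1,3$ in cases I, II, III respectively. Then $\delta'\log(v_aw_b)=\varphi'_{s-b}-\varphi'_a$. The equations for $\delta'$ with zero right side read

$$\text{I: }\varphi'_1=\varphi'_0;\qquad \text{II: }\varphi'_1=\varphi'_2=\varphi'_0;\qquad \text{III: }\varphi'_1=\varphi'_2=\varphi'_0,\ \ \varphi'_3=\varphi'_1 .$$

Thus $\xi'$ is scalar, which forces $q=0$. The same equations then hold for $\delta$, so $\xi$ is scalar. This proves the Claim.

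#### 2.3.3 An Arbitrary Number of Flavors

Let $R$ be the set of flavors outside $K$. All of them are observed. Label the columns also by $K\cup R$, and consider

$$V=\begin{pmatrix}S(I-\varepsilon YX)&-\varepsilon SY\\ X&I\end{pmatrix},\qquad V^{-1}=\begin{pmatrix}S^{-1}&\varepsilon Y\\ -XS^{-1}&I-\varepsilon XY\end{pmatrix}. \tag{12}$$

For fixed $\varepsilon\ne0$, this parametrizes all invertible matrices with lower right block $I$. Take $S,X,Y,\varepsilon$ generic. We prove the bound (8) at this point.

*The variations preserve the form (12).* For $a\in R$, choose a channel $\{a,b\}$. For $j\in R\setminus\{a\}$ we have $V_{aj}=0$ and $W_{bj}\ne0$, so $\delta Z_j^{ab}=0$ gives $\delta V_{aj}=0$. Hence the lower right block of $\delta V$ is diagonal, and so is that of $\delta'V$. We remove both blocks by column scalings, which accounts for $2(N-k)$ dimensions. What remains are variations of $S,X,Y$.

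*Passage to $\varepsilon=0$.* For $j\in R$, let $x_j$ be the row of $X$ and $y_j$ the column of $Y$. Put $v^j=Sy_j$ and $w^j=x_jS^{-1}$. Put $p_j=\varepsilon q_j$ in case I and $p_j=-\varepsilon q_j$ otherwise. We keep only three groups of equations.

1. Distinguished channels and columns $j\in K$.
2. Distinguished channels and columns $j\in R$. Here $Z_j^{ab}=\varepsilon v^j_aw^j_b$, and division by $\varepsilon$ gives the column equations for $(v^j,w^j,q_j)$.
3. Channels meeting $R$ and columns $j\in K$. If $b\in R$, then $W_{bj}=\varepsilon Y_{jb}$, and we divide by $\varepsilon$.

The resulting coefficients are polynomial in $\varepsilon$. By semicontinuity, it suffices to bound the dimension at $\varepsilon=0$.

*Counting solutions.* At $\varepsilon=0$, group 1 is the system of Section 2.3.1 for the matrix $S$. It leaves $2(k+c_K-1)+1$ dimensions for $\delta S$, $\delta'S$ and $(p_j)_{j\in K}$. Here $c_K$ is the number of components meeting $K$, namely 1 in case I and 2 otherwise.

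It remains to count the solutions in which those unknowns vanish. For a channel $\{a,b\}\subset R$, group 3 says

$$\delta(x_a\circ y_b)=\delta(x_b\circ y_a)=0. \tag{13}$$

For a channel joining $a\in R$ to $K$, it says $\delta x_a=\delta y_a=0$. The same statements hold for $\delta'$.

By (13), the variations of $x_a,y_a$ determine those of every neighbor of $a$ in $R$. By group 2 they also determine $q_a$. In particular, the components meeting $K$ contribute nothing further.

Take any other component. If it contains an appearance channel $\{a,b\}$, then (13) gives diagonal matrices $D_1,D_2$ with

$$\delta x_a=x_aD_1,\quad\delta y_b=-D_1y_b,\quad \delta x_b=x_bD_2,\quad\delta y_a=-D_2y_a .$$

This is (10) for $(v^a,w^a,v^b,w^b)$, with $\xi=SD_1S^{-1}$ and $\eta=SD_2S^{-1}$. Otherwise the component is a single survival channel, and we obtain the survival system. The parameters are generic in both situations, so by the Claim the component contributes at most two dimensions.

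The total is at most

$$2(N-k)+2(k+c_K-1)+1+2(c-c_K)=2(N+c-1)+1 .$$

Semicontinuity in $V$ now proves Lemma 3. ∎

### 2.4 Determination of the Mass Matrix

There are finitely many schemes and labellings, so we may assume that $U$ is generic for all of them at once. In this section $V=U$ and $W=\overline U$. Primes on $V,W,Z$ refer to a competing unitary $U'$.

#### 2.4.1 The Unobserved Flavor

**Lemma 4.** *Suppose that $u$ is the only unobserved flavor and that flavor $0$ belongs to two channels. If $U'$ agrees with $U$ on $G$, it also agrees with $U$ on $\{u,0\}$.*

*Proof.* We are in case II or III, and by Lemma 1 we may assume $f_G(U')=f_G(U)$. Put $\tau=W'_0/W_0$. Then $V'_\beta=V_\beta/\tau$ and $V'_\gamma=V_\gamma/\tau$. Hence $W'_b=\tau\circ W_b$ for every neighbor $b$ of $\beta$ or $\gamma$.

It follows from (4) that the variations $E_{\beta u}U'$ and $E_{\gamma u}U'$ produce the right sides of (6), with $p=\tau\circ V'_u$. By Lemma 2, some variations of $U$ produce the same right sides. By Lemma 3, $p=\kappa V_u$, and $\kappa\ne0$ because $V'_u\neq0$. Therefore

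$$Z'^{ub}=\kappa Z^{ub},\qquad Z'^{bu}=\bar\kappa Z^{bu} \tag{14}$$

for all these neighbors $b$, including $b=0$.

It remains to show $|\kappa|=1$. Let $V''$ be $U'$ with row $u$ divided by $\kappa$. The enlarged map $(f_G,Z^{u0})$ has the same value at $V''$ and at $U$. By (4) and (14), the variation $E_{u\gamma}V''$ changes this map only by

$$\delta Z^{a\gamma}=-|\kappa|^2Z^{au}\quad(\{a,\gamma\}\in G),\qquad \delta Z^{u0}=Z^{\gamma0}.$$

By Lemma 2, some variation of $U$ has the same effect. Subtract $|\kappa|^2E_{u\gamma}U$ from it. The result has $\delta f_G=0$ and $\delta Z^{u0}=(1-|\kappa|^2)Z^{\gamma0}$.

Lemma 3, with $p=0$ and $\delta'V=0$, shows that this is a gauge variation. So $\delta Z^{u0}$ is a multiple of $Z^{u0}$. But $V_\gamma\circ W_0$ and $V_u\circ W_0$ are linearly independent. Hence $|\kappa|=1$. ∎

#### 2.4.2 An Isolated Appearance Channel

**Lemma 5.** *Suppose that all flavors are observed and that the channel $\{0,1\}$ is isolated. If $U'$ agrees with $U$ on $G$, then $(Z'^{00},Z'^{11})$ equals $(Z^{00},Z^{11})$ or $(Z^{11},Z^{00})$.*

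*Proof.* Assume again $f_G(U')=f_G(U)$. Put $d=Z^{11}-Z^{00}\neq0$ and $d'=Z'^{11}-Z'^{00}$. The variations $E_{01}U'$ and $-E_{10}U'$ produce the right sides of (5) with $p=d'$. Lemmas 2 and 3 give $d'=\kappa d$, and $\kappa$ is real because $d$ and $d'$ are real.

Since $Z'^{00}_jZ'^{11}_j=|Z^{01}_j|^2$, the normalization of the two rows gives

$$2=\sum_j\big(Z'^{00}_j+Z'^{11}_j\big)=\sum_j\sqrt{\kappa^2d_j^2+4|Z_j^{01}|^2}. \tag{15}$$

The right side increases strictly with $\kappa^2$ and equals 2 at $\kappa^2=1$. Thus $d'=\pm d$ and $Z'^{00}+Z'^{11}=Z^{00}+Z^{11}$. ∎

#### 2.4.3 Schemes of Types (A) and (B)

We prove (A) in three steps. Throughout, $U'$ agrees with $U$ on $G$.

*Step 1: $G$ is connected on all $N$ flavors.* Rephase so that $f_G(U')=f_G(U)$. If $U'_a=\tau\circ U_a$ and $\{a,b\}\in G$, then $U'_b=U_b/\bar\tau$. So every row is multiplied by $\tau$ or by $1/\bar\tau$. One of these factors, say $\tau$, applies to a set $A$ of at least $N/2$ rows. Unitarity gives

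$$\sum_j\big(|\tau_j|^2-1\big)U_{aj}\overline{U_{bj}}=0\qquad(a,b\in A). \tag{16}$$

The $N$ matrices $(U_{aj}\overline{U_{bj}})_{a,b\in A}$ are linearly independent for generic $U$. To see this, note that $|A|\le N\le|A|^2$. So there are $N$ vectors $z_j$ spanning $\mathbb C^A$ for which the $z_jz_j^\dagger$ are independent. After multiplication by $(\sum z_jz_j^\dagger)^{-1/2}$, they are the columns of a matrix with orthonormal rows. This matrix extends to a unitary example.

Hence (16) gives $|\tau_j|=1$, and $U'$ is a rephasing of $U$.

*Step 2: all flavors are observed, flavor $0$ belongs to two channels, and no appearance channel is isolated.* Take a component that does not contain $0$. It has a flavor $u$ whose channels can be deleted while all other flavors remain observed:

- If the component has one flavor, take that flavor.
- If it has two, one of them carries a survival channel. Take the other.
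- If it has at least three, take a leaf of a spanning tree.

Apply Lemma 4 to the scheme with these channels deleted. It shows that $U'$ agrees with $U$ on $\{u,0\}$. Adding this channel to $G$ reduces the number of components and preserves the hypotheses. Repeating the argument leads to Step 1.

*Step 3: any scheme of type (A).* By Lemma 4 we may assume that all flavors are observed. Apply Lemma 5 to each isolated appearance channel. Whenever its second alternative holds, exchange the two corresponding rows of $U'$. Call the result $U''$.

Replace each isolated appearance channel of $G$ by the two survival channels of its flavors. The matrix $U''$ agrees with $U$ on this new scheme, so by Step 2 it is a rephasing of $U$.

Suppose that rows $a,b$ were exchanged. Then $Z''^{ab}$ is proportional both to $Z^{ab}$ and to $\overline{Z^{ab}}$, so every product $Z^{ab}_j\overline{Z^{ab}_l}$ is real. This is false for generic $U$, as two consecutive rows of $F_N$ show for $N\ge3$. Hence $U'=U''$, and (A) is proved.

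For (B), put $\widehat U=\Pi\overline U$. It has the same $Z^{ab}$ as $U$ in every channel. It is not a rephasing of $U$, because two rows of a generic $U$ have different moduli.

Conversely, let $U'$ agree with $U$ on $G$. Then so does $\Pi\overline{U'}$. Choose an appearance channel $\{0,1\}$. By Lemma 5, one of these two matrices also agrees with $U$ on $\{0,0\}$. The enlarged scheme has type (A), so $U'$ is a rephasing of $U$ or of $\widehat U$. This proves (B).

#### 2.4.4 Schemes of Types (C) and (D)

In type (C), the data are equivalent to the moduli of all entries of $U$. Use (12) with $k=1$ and $\varepsilon=1$. As before, the equations $\delta Z^{aa}=0$ for $a\in R$ make the lower right block of $\delta V$ diagonal. After column scalings they also give $\delta(x_ay_a)=0$. This leaves at most $(N-1)+1+(N-1)=2N-1$ dimensions.

Hence the map $U\mapsto(|U_{aj}|^2)$ has generic rank $(N-1)^2$, which is the dimension of the affine space of matrices with unit row and column sums. By the semialgebraic Sard theorem, a generic $U$ maps to a regular value. Its fiber is a compact manifold of dimension $2N-1$. The rephasing classes in the fiber have the same dimension, so they are open and finite in number. Generically $U$ and $\overline U$ lie in different classes. This proves (C).

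Type (D) consists of two cases. If two flavors are unobserved, rotating their rows into each other gives a continuum of solutions.

Otherwise exactly one flavor is unobserved, all channels are isolated, and $m\ge1$ of them are appearance channels. The vector $Z^{ab}$ of an appearance channel has zero sum and is known up to a phase, so it carries at most $2N-3$ real parameters. A survival channel carries $N-1$. The total is at most

$$m(2N-3)+(N-1-2m)(N-1)=(N-1)^2-m .$$

A generic fiber in $U(N)$ therefore has dimension at least $2N-1+m$, which exceeds the dimension of a rephasing class. This proves (D) and completes the Theorem. ∎

### 2.5 The Cases of Three and Four Neutrinos

For $N=3$, the scheme $\{ee,e\mu\}$ is optimal and can be inverted by the identities of [2]. In either channel, let $B_{jl}=Z_j\overline{Z_l}$ be the measured coefficients in (1). Up to a phase,

$$Z_1=\sqrt{B_{12}B_{31}/B_{32}},\qquad Z_j=B_{j1}/Z_1\quad(j=2,3),$$

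and then

$$U_{ej}=\sqrt{Z^{ee}_j},\qquad U_{\mu j}=Z^{\mu e}_j/U_{ej},\qquad U_\tau=\overline{U_e\times U_\mu}. \tag{17}$$

These formulas need only the hypotheses of Lemma 1, so they also cover the real matrices of [1]. In that case $U$ is real. Up to sign changes of the flavor fields, the real symmetric mass matrices that fit the data are exactly

$$M=U\,\mathrm{diag}\big(s_j\sqrt{c+s\lambda_j}\big)U^T,\qquad s,s_j=\pm1,\quad c+s\lambda_j\ge0 . \tag{18}$$

This replaces the six equations of [1] and displays the parameter $c$ that oscillations cannot fix.

For $N=4$ with one unobserved sterile flavor, the two channels $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\tau$ generically determine all six angles, three Dirac phases and three mass splittings, up to (2). The three active survival channels leave a finite ambiguity. The pair $\nu_e\to\nu_e$, $\nu_\mu\to\nu_\tau$ leaves a continuum, although it also observes every active flavor.

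## 3. Conclusion

All schemes of vacuum oscillation measurements have been classified for $N\ge3$ flavors. A generic mass-squared matrix is determined up to the symmetries (2) exactly when at most one flavor is unobserved and two channels share a flavor. The minimum number of channels is $\lceil N/2\rceil$. The same result holds for any $N$-level Hamiltonian probed through transition probabilities in one basis.

The Theorem concerns exact probabilities and generic complex matrices. It gives no bound on the sensitivity to experimental errors. Special families, such as CP-conserving matrices, would need a separate classification.

**References**

1. Beshtoev Kh. M., *Schemes of Neutrino Mixings (Oscillations) and Their Mixing Matrices*, arXiv preprint, June 2004.
2. Wagner D. J., Weiler T. J., *Boxing with Neutrino Oscillations*, hep-ph/9801327.
3. Schirmer S. G., Oi D. K. L., *Two-Qubit Hamiltonian Tomography by Bayesian Analysis of Noisy Data*, arXiv:0902.3434.
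4. Burgarth D., Maruyama K., *Indirect Hamiltonian Identification through a Small Gateway*, arXiv:0903.0612.
5. Auberson G., Martin A., Mennessier G., *On the Reconstruction of a Unitary Matrix from Its Moduli*, Commun. Math. Phys., 1991, v. 140.
6. Bengtsson I., Ericsson Å., Kuś M., Tadej W., Życzkowski K., *Birkhoff's Polytope and Unistochastic Matrices, N = 3 and N = 4*, math/0402325; Tadej W., Życzkowski K., *Defect of a Unitary Matrix*, math/0702510.
7. Connelly R., *Generic Global Rigidity*, Discrete Comput. Geom., 2005, v. 33, p. 549.
8. Coloma P., Schwetz T., *Generalized Mass Ordering Degeneracy in Neutrino Oscillation Experiments*, arXiv:1604.05772.
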